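\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bN{\mathbb{N}}
\newcommand\bE{\mathbb{E}}
\newcommand\bS{\mathbb{S}}
\newcommand\RN{\mathbb{R}^N}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\MT{\mathcal{M}(\mu,\nu)}
\newcommand\OT{\Pi(\mu,\nu)}
\newcommand\CC{\mathrm{CC}}
\newcommand\an[1]{\langle #1\rangle}
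\newcommand\eps{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Polar sets of martingale transports in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the real line, the polar sets of the martingale transports between two measures $\mu,\nu$ are described by a single set $J$ of pairs: a Borel set is polar exactly when its part inside $J$ is null for all transports. We determine the dimensions $N$ to which this description extends. For $N\le 3$ it holds for all marginals, with a Borel set $J$ whose sections are convex. For every $N\ge4$ there are compactly supported marginals for which no such set exists. We also show that, in any dimension, if $\nu$ is absolutely continuous then no martingale transport moves mass from a convex component to its relative boundary. In that case the relatively open components themselves describe all polar sets.
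\end{abstract}

\maketitle

\section{Introduction}

Martingale optimal transport studies the laws of one-step martingales with prescribed marginals. It arose from the search for model-independent bounds on option prices, see Beiglb\"ock et al.\ \cite{BHP}, and its dual problem is one of superhedging. Beiglb\"ock, Nutz and Touzi \cite{BNT} found that a complete duality theory requires the superhedging inequality to be imposed only outside a polar set, that is, a set which no martingale transport charges. This makes it important to know what the polar sets are. We show that the answer found in dimension one remains valid up to dimension three, and no further.

Let $\mu,\nu$ be probability measures on $\RN$ with finite first moments. We write $\OT$ for the set of their couplings, and $\MT$ for the set of those $\theta\in\OT$ such that $\bE[Y|X]=X$ when $(X,Y)\sim\theta$. We always assume the convex order $\mu\preceq_c\nu$, which by Strassen \cite{Str} is equivalent to $\MT\ne\emptyset$. A set is \emph{polar} for a family of measures if it lies in a Borel set which is null for all of them. By \cite{Kel,BGMS}, the $\OT$--polar sets are the subsets of $(\cN_\mu\times\RN)\cup(\RN\times\cN_\nu)$ with $\mu(\cN_\mu)=\nu(\cN_\nu)=0$.

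Call a set $J\subseteq\RN\times\RN$ \emph{exact} if its complement is $\MT$--polar and every $\MT$--polar Borel subset of $J$ is $\OT$--polar. For Borel $J$ this says that a Borel set $\Gamma$ is $\MT$--polar if and only if
\begin{equation}\label{eq:exact}
\Gamma\subseteq(\cN_\mu\times\RN)\cup(\RN\times\cN_\nu)\cup J^c
\end{equation}
for some null sets $\cN_\mu,\cN_\nu$. Informally, the mass at $x$ must stay in the section $J_x$, and the martingale condition forbids nothing else. For $N=1$ an exact set exists by \cite[Theorem 3.2]{BNT}. Its non-trivial sections are the irreducible intervals of Beiglb\"ock and Juillet \cite{BJ}, with some of their endpoints added.

In higher dimensions, Ghoussoub et al.\ \cite{GKL} attached a convex partition to each martingale transport. Ob\l\'oj and Siorpaes \cite[Theorem 1.1]{OS} and, independently, De March and Touzi \cite[Theorem 2.1]{DT} constructed one partition which serves for all of them. We use the result in the form given in \cite{DT}; Remark \ref{rem:OS} compares the two definitions. There is $\theta^*=\mu\otimes\gamma^*\in\MT$ such that the \emph{convex components}
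\[
C_x:=\ri\big(\overline{\co}\,\supp\gamma^*(x,\cdot)\big),\qquad x\in\RN,
\]
depend measurably on $x$, satisfy $x\in C_x$ and form a partition of $\RN$, and such that every $\theta\in\MT$ is concentrated on $\gr(\overline C):=\{(x,y):y\in\overline{C_x}\}$.

Ob\l\'oj and Siorpaes conjectured that $\gr(C):=\{(x,y):y\in C_x\}$ has no $\MT$--polar subsets other than the $\OT$--polar ones. This is now known, see \cite[Theorem 2.5]{DT} and Ciosmak \cite{Cio}. What is left is the relative boundary of the components. De March and Touzi cover each polar set $\Gamma$ as in \eqref{eq:exact}, with a set $J$ between $\gr(C)$ and $\gr(\overline C)$ which carries all martingale transports, but their $J$ \emph{depends on $\Gamma$}. De March \cite[Theorem 2.10]{DM} obtains convex sections, under an assumption which holds for $N\le2$, for $N=3$ with absolutely continuous $\nu$, and in general under the continuum hypothesis. There too $J$ depends on $\Gamma$. Our main result determines the dimensions in which this dependence can always be removed.

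\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $N\le3$, every pair $\mu\preceq_c\nu$ on $\RN$ has an exact Borel set $J$. Its sections $J_x$ can be chosen to be convex, to satisfy $C_x\subseteq J_x\subseteq\overline{C_x}$, and to depend on $x$ only through $C_x$.
\item If $N\ge4$, there is a compactly supported pair $\mu\preceq_c\nu$ on $\RN$ which has no exact set, Borel or otherwise.
\item In any dimension, if $\mu\preceq_c\nu$ and $\nu$ is absolutely continuous with respect to Lebesgue measure, then $\gr(C)$ is exact. In particular, every $\mu\otimes\gamma\in\MT$ satisfies $\gamma(x,C_x)=1$ for $\mu$--a.e.\ $x$.
\end{enumerate}
\end{theorem}

Part (iii) removes the closure from \cite[Theorem 1.1]{OS}. It does not follow from the partition property, since Larman \cite{Lar1} constructed disjoint segments in $\bR^3$ whose endpoints have positive volume. Because of examples of this kind, De March \cite{DM2} restricts the dimension of the components when disintegrating absolutely continuous measures, and Wang \cite{Wang} takes negligibility of the boundaries as a hypothesis. For the faces of a single convex body or convex function, negligibility is due to Larman \cite{Lar2}; see also Caravenna and Daneri \cite{CD}.

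For $N\ge2$, the part of $\nu$ which a component receives may depend on the transport \cite[Example 2.2]{DT}. Part (iii) rules this out.

\begin{corollary}\label{cor:split}
If $\nu$ is absolutely continuous, there is a Borel map $\Phi$ from $\RN$ to the closed convex sets such that $\overline{C_X}=\Phi(Y)$ a.s.\ under every $\theta\in\MT$. In particular the law of $(\overline{C_X},Y)$ does not depend on $\theta$.
\end{corollary}

The threshold in Theorem \ref{thm:main} has a geometric explanation. The obstruction to an exact set is a family of components, each with a continuum of extreme points, each of which is in turn shared by a continuum of components. In Section \ref{sec:ex} we find such a family in $\bR^4$ and prove (ii). In Section \ref{sec:carriers} we construct the set $J$ and deduce (i) and (iii) from two propositions on the boundaries of components. The technical proofs are collected in Section \ref{sec:proofs}. The main one is that of an incidence theorem for convex cones in $\bR^5$, Theorem \ref{thm:inc}, which excludes the obstruction in $\bR^3$.

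\section{Examples}\label{sec:ex}

The first example turns the incidence of points and lines in the plane into a martingale constraint in $\bR^4$.

\begin{example}\label{ex:lines}
Let $A,B,U$ be bounded real random variables, with $U$ non-constant and independent of $(A,B)$. Put $V:=AU+B$, $m_k:=\bE[U^k]$ and
\[
Y:=(U,V,U^2,UV),\qquad X:=\bE[Y|A,B]=(m_1,\ Am_1+B,\ m_2,\ Am_2+Bm_1).
\]
Let $\bar\theta$ be the law of $(X,Y)$ and let $\mu,\nu$ be its marginals. They have compact support, and $\bar\theta\in\MT$. Since $m_2\neq m_1^2$, we can read $A,B$ off $X$, and we can read $U,V$ off $Y$. These four variables are therefore defined under every coupling of $\mu$ and $\nu$. Now
\[
(V-AU-B)^2=V^2+\big(2AB\,U-2B\,V+A^2\,U^2-2A\,UV+B^2\big),
\]
and the bracket is an affine function of $Y$ whose coefficients are bounded functions of $X$. So the left side has the same expectation under all $\theta\in\MT$. It vanishes under $\bar\theta$, whence
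\begin{equation}\label{eq:line}
V=AU+B\qquad\theta\text{--a.s., for every }\theta\in\MT.
\end{equation}
\end{example}

We now choose $A,B,U$ so that the single equation \eqref{eq:line} encodes infinitely many.

\begin{example}[No exact set]\label{ex:counter}
Put $M_{ij}:=2^{i+j}$ for $i,j\ge1$. We first find $\alpha_i,\beta_j>0$ such that $\sum M_{ij}\alpha_i\beta_j<\infty$ and
\begin{equation}\label{eq:digits}
k_{ij}\in\mathbb Z,\quad|k_{ij}|\le M_{ij},\quad\sum_{i,j}k_{ij}\alpha_i\beta_j=0\qquad\Longrightarrow\qquad k\equiv0.
\end{equation}
We choose the pairs $\alpha_n,\beta_n$ one after another, keeping all these numbers algebraically independent. Let $q_n>0$ be the least value of $|\sum_{i,j\le n}k_{ij}\alpha_i\beta_j|$ over non-zero integer arrays $(k_{ij})_{i,j\le n}$ with $|k_{ij}|\le M_{ij}$. For $n\ge2$ take $\alpha_n,\beta_n$ so small that
\[
\sum_{\max(i,j)=n}M_{ij}\alpha_i\beta_j\le2^{-n}\min(1,q_1,\dots,q_{n-1}).
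\]
If $k$ does not vanish on $\{i,j\le n\}$, the terms outside this block add up to less than $q_n$ in modulus. This proves \eqref{eq:digits}.

Let $\lambda$ be Haar measure on the group $G:=(\mathbb Z/2\mathbb Z)^{\bN}$, and let $D_1,D_2,\dots$ list the cylinder sets of $G$. Take $\omega,\omega'$ with law $\lambda$ and $b_{ij}$ uniform on $\{1,\dots,M_{ij}\}$, all independent. Apply Example \ref{ex:lines} to
\[
A:=\sum_i\alpha_i1_{D_i}(\omega),\qquad U:=\sum_j\beta_j1_{D_j}(\omega'),\qquad B:=\sum_{i,j}b_{ij}\alpha_i\beta_j.
\]
Then $V=\sum v_{ij}\alpha_i\beta_j$, where
\begin{equation}\label{eq:vb}
v_{ij}=b_{ij}+1_{D_i}(\omega)1_{D_j}(\omega')\in\{1,\dots,M_{ij}+1\}.
\end{equation}
By \eqref{eq:digits}, $X$ is an injective continuous function of $(\omega,b)$, and $Y$ is one of $(\omega',v)$. We may thus regard $(\omega,b)$ as a Borel function of $x$, and $(\omega',v)$ as a Borel function of $y$.

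Let $\theta\in\MT$. By \eqref{eq:line} and \eqref{eq:digits}, the relations \eqref{eq:vb} hold $\theta$--a.s. Hence
\[
\theta(\omega\in D_i,\ \omega'\in D_j)=\int v_{ij}\,d\nu-\int b_{ij}\,d\mu=\lambda(D_i)\lambda(D_j).
\]
So $\omega$ and $\omega'$ are independent under \emph{every} martingale transport. In particular each of the sets $\Gamma_t:=\{\omega'=\omega+t\}$, $t\in G$, is $\MT$--polar.

Let $\theta_t$ be the law of $(X,Y)$ obtained when $\omega'$ is replaced by $\omega+t$ in the construction. It is concentrated on $\Gamma_t$, its first marginal is $\mu$, and $\bar\theta=\int\theta_t\,\lambda(dt)$. Put
\[
H:=\{y:2\le v_{ij}\le M_{ij}\text{ for all }i,j\}.
\]
By \eqref{eq:vb}, the conditional law of $v$ given $(\omega,\omega')$, restricted to $\prod_{i,j}\{2,\dots,M_{ij}\}$, is one and the same measure for all values of $(\omega,\omega')$. Its mass is $p:=\prod(1-1/M_{ij})\in(0,1)$. Therefore the restriction $\rho_t$ of $\theta_t$ to $\bR^4\times H$ has second marginal $\nu_{|H}$ and a first marginal $\mu_t\le\mu$. It follows that
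\[
\pi_t:=\rho_t+(1-p)^{-1}(\mu-\mu_t)\otimes(\nu-\nu_{|H})\in\OT.
\]

Now let $J$ be any set with $\MT$--polar complement. It contains a Borel set $J'$ with $\bar\theta(J')=1$, and then $\theta_t(J')=1$ for some $t$. The Borel set $J'\cap\Gamma_t\subseteq J$ is $\MT$--polar, yet $\pi_t(J'\cap\Gamma_t)\ge p>0$. So $J$ is not exact. The argument is unchanged if we view $\mu,\nu$ as measures on $\bR^4\times\{0\}\subseteq\RN$.
\end{example}

\section{Convex sets carrying martingale transports}\label{sec:carriers}

\subsection{Notation}
We write $\co$, $\aff$ and $\ri$ for the convex hull, affine hull and relative interior. For a closed convex set $K$ we put $\partial K:=K\setminus\ri K$ and $d_K:=\dist(\cdot,K)$. We will use several times that a convex set in $\bR^n$ has at most countably many supporting hyperplanes which meet it in a set of dimension $n-1$.

Let $\CC$ be the Polish space of non-empty closed convex subsets of $\RN$ with the Wijsman topology, as in \cite{OS,DT}. The map $(K,y)\mapsto d_K(y)$ is continuous. Enumerate $\mathbb Q^N$ and let $y_i(K)$ be the point of $K$ nearest to the $i$-th rational point. The maps $y_i$ are continuous, and their values are dense in $K$. Those values which lie in $\partial K$ are dense in $\partial K$: if $n\neq0$ is an outer normal at $y\in\partial K$ parallel to $\aff K$, then points close to $y+n$ project to points of $\partial K$ close to $y$. A point $y\in K$ lies in $\ri K$ if and only if for each $i$ there is a rational $\eps>0$ with $y+\eps(y-y_i(K))\in K$. Hence $\{(K,y):y\in\ri K\}$ is Borel.

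Put $K_x:=\overline{C_x}$. We fix a Borel set $X_0$ of full $\mu$--measure on which $x\mapsto K_x$ is Borel, and we reset $C_x:=\{x\}$ outside $X_0$. Let $\eta$ be the law of $K_x$ under $\mu$. For $\pi\in\OT$ let $\hat\pi$ be the image of $\pi$ under $(x,y)\mapsto(K_x,y)$; its marginals are $\eta$ and $\nu$. If $X_1\subseteq X_0$ is Borel of full measure, the Jankov--von Neumann theorem \cite[18.1]{Kec} gives a Borel set $\cK\subseteq\CC$ with $\eta(\cK)=1$ and a Borel map $\xi:\cK\to X_1$ with $K_{\xi(K)}=K$. We call $\xi(K)$ a \emph{representative} of $K$ in $X_1$. Distinct members of $\cK$ have disjoint relative interiors.

For a finite measure $\sigma$ on $\CC\times\RN$, we denote by $\sigma_K$ the conditional law of $y$ given $K$, and by $\sigma^y$ that of $K$ given $y$. Statements about conditional laws are meant almost surely. We call $\sigma$ \emph{doubly diffuse} if neither $\sigma_K$ nor $\sigma^y$ has atoms. This property passes to restrictions of $\sigma$, and it implies that both marginals are atomless.

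\subsection{Sequences of convex functions separating the components}
The results of this subsection are variants of known ones. The idea of detecting components with sequences of convex functions comes from \cite{OS,DT}; see also Schachermayer and Tschiderer \cite{ST}. We give proofs because we need these particular forms. The first is a special case of the duality in \cite{BHP}.

\begin{lemma}\label{lem:dual}
Let $c\ge0$ be upper semicontinuous on $\RN\times\RN$, of at most linear growth, and such that $\int c\,d\theta=0$ for all $\theta\in\MT$. For every $\eps>0$ there are continuous functions $u,v$ of at most linear growth and a bounded continuous $h:\RN\to\RN$ such that, with $a_x(y):=u(x)+\an{h(x),y-x}$,
\[
a_x(y)+c(x,y)\le v(y)\quad\text{for all }x,y,\qquad\int v\,d\nu-\int u\,d\mu\le\eps.
\]
\end{lemma}

\begin{proof}
The quantity $\int\big(c(x,y)+\an{h(x),y-x}\big)\,d\pi$ is affine in $h$. It is affine and upper semicontinuous in $\pi$ on the weakly compact convex set $\OT$. Its infimum over bounded continuous $h$ is $0$ if $\pi\in\MT$, and $-\infty$ otherwise. By the minimax theorem \cite{Sion}, there is one $h$ for which it is at most $\eps/2$ for all $\pi$. For large $L$, the cost $L(1+\|x\|+\|y\|)-c(x,y)-\an{h(x),y-x}$ is non-negative and lower semicontinuous. Kantorovich duality with bounded continuous potentials \cite[Theorem 1.3]{Vil}, applied to this cost, yields $u$ and $v$.
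\end{proof}

In this situation $\phi:=\sup_xa_x$ is convex and Lipschitz, and $u\le\phi\le v$. As $\int\phi\,d\mu\le\int\phi\,d\nu$, we have for all $\theta\in\MT$
\begin{equation}\label{eq:small}
\int(v-\phi)\,d\nu\le\eps,\qquad\int(\phi-u)\,d\mu\le\eps,\qquad\int\big(v(y)-a_x(y)\big)\,d\theta\le\eps.
\end{equation}

\begin{definition}
An \emph{admissible sequence} consists of functions $g^n_x=\phi^n-a^n_x\ge0$ on $\RN$, where $\phi^n$ is convex and Lipschitz and $a^n_x$ is affine with coefficients Borel in $x$, such that $\sum_n\int g^n_x(y)\,d\theta<\infty$ for all $\theta\in\MT$. A point $x$ is \emph{good} for the sequence if $g^n_x\to0$ pointwise on $C_x$.
\end{definition}

\begin{lemma}\label{lem:adm}
Let $(g^n_x)$ be admissible.
\begin{enumerate}[\rm(a)]
\item For every $\theta\in\MT$ we have $g^n_x(y)\to0$ $\theta$--a.e. Moreover $\mu$--a.e.\ $x$ is good.
\item If $x$ is good and $g^n_{x'}(y)\to0$ for some $y\in C_x$, then $g^n_{x'}-g^n_x\to0$ on $\aff C_x$.
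\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) follows from summability. Applied to $\theta^*$, it shows that for $\mu$--a.e.\ $x$ the convex set $\{y\in K_x:g^n_x(y)\to0\}$ has full $\gamma^*(x,\cdot)$--measure. Its closure is then $K_x$, so it contains $\ri K_x=C_x$.

In (b), the functions $e_n:=g^n_{x'}-g^n_x$ are affine, $\liminf e_n\ge0$ on $C_x$, and $e_n(y)\to0$. If $w\in C_x$ is close to $y$, then $2y-w\in C_x$ and $e_n(w)+e_n(2y-w)\to0$, so $e_n(w)\to0$. Such points $w$ span $\aff C_x$.
\end{proof}

\begin{lemma}\label{lem:sep}
There are an admissible sequence and a Borel set $X_*\subseteq X_0$ with $\mu(X_*)=1$, such that every $x\in X_*$ is good and satisfies $g^n_x\ge d_{K_x}$ on $\RN$ for all large $n$.
\end{lemma}

\begin{proof}
By Lusin's theorem there are compact sets $X_n$ with $\mu(X_n)\ge1-2^{-n}$ on which $x\mapsto K_x$ is continuous. Apply Lemma \ref{lem:dual} with $\eps=2^{-n}$ and $c(x,y):=1_{X_n}(x)d_{K_x}(y)\le\|y-x\|$, obtaining $a^n_x$ and $v^n$. The function $\phi^n:=\sup_x\big(a^n_x+c(x,\cdot)\big)\le v^n$ is convex and Lipschitz. The sequence $g^n_x:=\phi^n-a^n_x$ is admissible by \eqref{eq:small}, and $g^n_x\ge d_{K_x}$ for $x\in X_n$. We conclude by the Borel--Cantelli lemma and Lemma \ref{lem:adm}(a).
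\end{proof}

\begin{remark}\label{rem:OS}
In \cite{OS} the components are built from the largest relatively open convex sets $A_x\ni x$ on which a sequence $(\phi^n)$ with $\int\phi^n\,d(\nu-\mu)\to0$ is asymptotically affine. The proof there passes to a subsequence, so the definition should be read with $\sum_n\int\phi^n\,d(\nu-\mu)<\infty$. Some such restriction is needed. For $\mu$ uniform on $(0,1)\times\{0\}$ and $\nu$ uniform on $(0,1)\times\{\pm1\}$, the functions $(t,s)\mapsto|s-kt+j|$ with $0\le j\le k$ have integral at most $1/k$, but the sequence listing them is asymptotically affine on no segment $\{t\}\times(-1,1)$.

With this reading the two definitions agree $\mu$--a.e. Indeed, Lemma \ref{lem:adm}(a) gives $C_x\subseteq A_x$ for each summable sequence. For the sequence of Lemma \ref{lem:sep}, the argument for Lemma \ref{lem:adm}(b) shows that $g^n_x\to0$ on $A_x$. Hence $A_x\subseteq K_x$, and so $A_x=C_x$.
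\end{remark}

\subsection{Carriers describing the polar sets}

\begin{definition}
A \emph{carrier} is a Borel set $W\subseteq\CC\times\RN$ whose sections $W(K)$ are convex and satisfy $\ri K\subseteq W(K)\subseteq K$, and such that $\hat\theta(W)=1$ for all $\theta\in\MT$. A carrier $W^*$ is \emph{minimal} if $\hat\pi(W^*\setminus W)=0$ for all carriers $W$ and all $\pi\in\OT$.
\end{definition}

The set $\{(K,y):y\in K\}$ is a carrier, and so is a countable intersection of carriers. Hence, for any finite measure $m$ on $\CC\times\RN$, some carrier $W_m$ has least $m$--measure, and then
\begin{equation}\label{eq:essinf}
m(W_m\setminus W)=0\quad\text{for every carrier }W.
\end{equation}
The difficulty is that the measures $\hat\pi$ need not be dominated by any single $m$.

\begin{proposition}\label{prop:minimal}
If $W^*$ is a minimal carrier, then $J:=\{(x,y):y\in W^*(K_x)\}$ is exact.
\end{proposition}

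\begin{proof}
The complement of $J$ is $\MT$--polar. Suppose that an $\MT$--polar Borel subset of $J$ is charged by some $\pi\in\OT$, and let $F$ be a compact subset of it with $\pi(F)>0$. Apply Lemma \ref{lem:dual} with $c=1_F$ and $\eps=2^{-n}$, and put $\phi^n:=\sup_xa^n_x$. By \eqref{eq:small}, the sequence $g^n_x:=\phi^n-a^n_x$ is admissible and $v^n-\phi^n\to0$ $\nu$--a.e. As $v^n(y)-a^n_x(y)\ge1$ on $F$,
\begin{equation}\label{eq:onF}
\liminf_ng^n_x(y)\ge1\quad\text{for $\pi$--a.e.\ }(x,y)\in F.
\end{equation}
Choose good representatives $\xi(K)$, $K\in\cK$. Let $W(K):=\{y\in K:g^n_{\xi(K)}(y)\to0\}$ for $K\in\cK$, and $W(K):=K$ otherwise. By Lemma \ref{lem:adm}(b), $W(K_x)=\{y\in K_x:g^n_x(y)\to0\}$ for $\mu$--a.e.\ $x$. So $W$ is a carrier by Lemma \ref{lem:adm}(a). Now \eqref{eq:onF} gives $\hat\pi(W^*\setminus W)\ge\pi(F)>0$, a contradiction.
\end{proof}

Minimal carriers will be obtained from the next three results, which are proved in Section \ref{sec:proofs}.

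\begin{proposition}\label{prop:ac}
If $\nu$ is absolutely continuous, then $\theta(\gr(C))=1$ for every $\theta\in\MT$.
\end{proposition}

\begin{proposition}\label{prop:three}
Let $N=3$. Let $\sigma$ be a finite doubly diffuse measure on $\{(K,y):\dim K=2,\ y\in K\}$ whose first marginal is absolutely continuous with respect to $\eta$. If $\sigma_K$ charges no line, then $\sigma=0$.
\end{proposition}

\begin{lemma}\label{lem:dom}
Let $E\subseteq\CC\times\RN$ be Borel, and let $\Sigma$ be the set of measures on $E$ whose marginals are at most $\eta$ and at most $\nu$. If $0$ is the only doubly diffuse member of $\Sigma$, then there is a finite measure $m$ such that $\sigma\ll m$ for all $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (ii) is Example \ref{ex:counter}. In (iii), Proposition \ref{prop:ac} says that $\{(K,y):y\in\ri K\}$ is a carrier. It lies in every carrier, so Proposition \ref{prop:minimal} applies.

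For (i) we may assume $N=3$, by embedding $\RN$ in $\bR^3$. We construct a minimal carrier in two steps. The first deals with the straight pieces of the boundaries. Let $m_0$ be the sum, with weights $2^{-i}$, of the images of $\eta$ under $K\mapsto(K,y_i(K))$. Put $W_0:=W_{m_0}$ and
\[
R(K):=\co\{y_i(K):y_i(K)\in W_0(K)\}.
\]
The set $R$ with these sections is Borel, being a countable union of Borel families of simplices. We have $\ri K\subseteq R(K)\subseteq W_0(K)$. By \eqref{eq:essinf} and convexity, every carrier $W$ satisfies
\begin{equation}\label{eq:R}
R(K)\subseteq W(K)\quad\text{for $\eta$--a.e.\ }K.
\end{equation}

Let $E:=W_0\setminus R$, so that $E(K)\subseteq\partial K$. We claim that if $\dim K=2$, then $E(K)$ meets each line in at most two points. A line containing three points of $\partial K$ meets $K$ in a one-dimensional face $e$. Since $\ri e$ is open in $\partial K$, those $y_i(K)$ which lie in $e$ are dense in $e$. So $R(K)$ contains the interval $e\cap W_0(K)$, except perhaps for its endpoints. This proves the claim.

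For the second step, let $\Sigma$ be as in Lemma \ref{lem:dom} and let $\sigma\in\Sigma$ be doubly diffuse. It does not charge $\{\dim K=3\}$, because there are only countably many components with non-empty interior. It does not charge $\{\dim K\le1\}$, because there $E(K)$ is finite. By the claim, $\sigma_K$ charges no line. Hence $\sigma=0$ by Proposition \ref{prop:three}, and Lemma \ref{lem:dom} gives a measure $m$ dominating $\Sigma$.

Put $W^*:=W_0\cap W_m$. Let $W$ be a carrier and $\pi\in\OT$. Then
\[
W^*\setminus W\subseteq(R\setminus W)\cup\big(E\cap(W_m\setminus W)\big).
\]
The first set is $\hat\pi$--null by \eqref{eq:R}. The second is $\hat\pi$--null by \eqref{eq:essinf}, since $\hat\pi_{|E}\in\Sigma$. So $W^*$ is minimal. By Proposition \ref{prop:minimal}, the sets $J_x:=W^*(K_x)$ have all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
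The Borel set $\{(K,y):K\in\cK,\ y\in\ri K\}$ contains at most one pair for each $y$. By the Lusin--Souslin theorem \cite[15.1]{Kec}, it is the graph of a Borel map $K=\Phi(y)$ on a Borel subset of $\RN$, which we extend by a constant. By Theorem \ref{thm:main}(iii) this graph carries $\hat\theta$ for every $\theta\in\MT$.
\end{proof}

\section{Proofs and geometry of the boundaries of components}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:ac}}
We show that moving boundary points slightly into their components loses little volume. The estimate comes from an approximation by finitely many cones, as in \cite{CD}. Here the convex function which defines the cones has to change with the accuracy, and it is supplied by Lemma \ref{lem:dual}. We write $|\cdot|$ for the Lebesgue measure of a set, and we use the sequence of Lemma \ref{lem:sep}.

Suppose that $\theta(y\in\partial K_x)>0$ for some $\theta\in\MT$. By Lemma \ref{lem:adm}(a) there are an integer $k$ and a compact set $\Gamma$ with $\theta(\Gamma)>0$ on which
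\[
x\in X_*,\qquad\dim K_x=k,\qquad y\in\partial K_x,\qquad g^n_x(y)\to0.
\]
By Lusin's theorem we may assume that $x\mapsto K_x$ is continuous on the first projection $X'$ of $\Gamma$. The second marginal of $\theta_{|\Gamma}$ is absolutely continuous. So there are $\kappa>0$ and a compact subset $Y'$ of the second projection of $\Gamma$, with $|Y'|>0$, on which its density is at least $\kappa$.

The set $Y'$ is disjoint from $C_x$ for every $x\in X'$. Indeed, let $(x',y)\in\Gamma$ and $y\in C_x$. Lemma \ref{lem:adm}(b) gives $g^n_{x'}\to0$ on $C_x$, so $C_x\subseteq K_{x'}$ by Lemma \ref{lem:sep}. As the dimensions agree, $y\in\ri K_{x'}$, which is false.

For $t\in(0,1)$ consider the compact set
\[
Z_t:=\{(1-t)y+tx:\ x\in X',\ y\in Y'\cap K_x\}\subseteq\bigcup_{x\in X'}C_x.
\]
It is disjoint from the compact set $Y'$ and lies within distance $O(t)$ of it. Hence $|Z_t|\to0$ as $t\to0$. We reach a contradiction by proving
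\begin{equation}\label{eq:vol}
|Z_t|\ge(1-t)^N|Y'|.
\end{equation}

Fix $\rho>0$ and let $F:=\{(x,y)\in X'\times Y':\dist((1-t)y+tx,Z_t)\ge\rho\}$. This compact set is $\MT$--polar, because $y\notin K_x$ on it. For small $\eps\in(0,1)$, apply Lemma \ref{lem:dual} to $c=1_F$ with accuracy $\eps^3$, and put $\phi:=\sup_xa_x$. By \eqref{eq:small} and Markov's inequality, outside a set of $\theta$--measure at most $4\eps$ we have
\begin{equation}\label{eq:markov}
\phi(x)-a_x(x)\le\eps^2\qquad\text{and}\qquad v(y)-a_x(y)<\tfrac13.
\end{equation}
So the open sets $\{v-a_x<\frac13\}$, taken over those $x\in X'$ which satisfy the first inequality in \eqref{eq:markov}, cover $Y'$ up to volume $4\eps/\kappa$. Choose finitely many of them, indexed by $x_1,\dots,x_l$, which cover a Borel set $Y''\subseteq Y'$ with $|Y''|\ge|Y'|-5\eps/\kappa$.

Let $\tilde x_i$ minimise $\phi-a_{x_i}+\|\cdot-x_i\|^2$. Then $\|\tilde x_i-x_i\|\le\eps$ and $0\le(\phi-a_{x_i})(\tilde x_i)\le\eps^2$. By the first order condition, the affine function
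\[
b_i(w):=a_{x_i}(w)+(\phi-a_{x_i})(\tilde x_i)-2\an{\tilde x_i-x_i,\,w-\tilde x_i}
\]
supports $\phi$ at $\tilde x_i$. If $\eps$ is small in terms of the diameter of $X'\cup Y'$, then $|b_i(y)-a_{x_i}(y)|\le\frac13$ for all $y\in Y'$.

Let $\Omega_i$ be the set of $w$ for which $i$ is the least index maximising $j\mapsto b_j(w)$. These sets partition $\RN$. Since $b_i(\tilde x_i)=\phi(\tilde x_i)\ge b_j(\tilde x_i)$ for all $j$, the homothety $T_i(w):=(1-t)w+t\tilde x_i$ maps $\Omega_i$ into itself. Let $y\in Y''\cap\Omega_i$, and pick $j$ with $v(y)-a_{x_j}(y)<\frac13$. Then
\[
v(y)-a_{x_i}(y)\le v(y)-b_i(y)+\tfrac13\le v(y)-b_j(y)+\tfrac13<1.
\]
Therefore $(x_i,y)\notin F$, and $T_i(y)$ is within distance $\rho+\eps$ of $Z_t$. The sets $T_i(Y''\cap\Omega_i)$ are disjoint, so
\[
\big|\{\dist(\cdot,Z_t)\le\rho+\eps\}\big|\ge(1-t)^N\big(|Y'|-5\eps/\kappa\big).
\]
Letting $\eps\to0$ and then $\rho\to0$ gives \eqref{eq:vol}.\qed

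\subsection{An incidence theorem for convex cones in $\bR^5$}
This subsection does not involve $\mu$ and $\nu$. Let $\bS$ be the unit sphere of $\bR^5$. For a Borel probability $P$ on pairs $(a,y)\in\bS\times\bS$, we write $P_1,P_2$ for the marginals, $P_a$ for the conditional law of $y$ given $a$, and $P^y$ for that of $a$ given $y$.

\begin{theorem}\label{thm:inc}
No such $P$ has both of the following properties.
\begin{enumerate}[\rm(a)]
\item $\an{a,y}\ge0$ on $\supp P_1\times\supp P_2$, and $\an{a,y}=0$ $P$--a.s.
\item Almost surely, neither $P_a$ nor $P^y$ charges any two-dimensional linear subspace.
\end{enumerate}
\end{theorem}

Suppose that $P$ satisfies (a) and (b). The hypotheses are symmetric in $a$ and $y$, so each statement below has a dual, whose objects we mark with a star. Put
\[
L_a:=\spn\supp P_a,\qquad M_y:=\spn\supp P^y.
\]
For a.e.\ $a$ we have $\supp P_a\subseteq a^\perp\cap\supp P_2$, and $\dim L_a\ge3$ by (b). If $\dim L_a=4$, the hyperplane $a^\perp$ supports the convex cone generated by $\supp P_2$ along a four-dimensional set. This happens for only countably many $a$, and $P_1$ is atomless by (b). So there is a Borel set $\cA$ of full $P_1$--measure on which $\supp P_a\subseteq a^\perp\cap\supp P_2$, $\dim L_a=3$, and $P_a$ charges no two-dimensional subspace. Dually, $\dim M_y=3$ on a set $\cA^*$ of full $P_2$--measure.

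Let $\delta(a,a')$ be the operator norm of the difference of the orthogonal projections onto $L_a$ and $L_{a'}$. Define $\delta^*(y,y')$ in the same way from $M_y$ and $M_{y'}$. We give $\cA$ the topology induced by $a\mapsto(a,P_a)$, with weak convergence in the second entry. It is separable and metrisable, and its open sets are Borel. If $a_n\to a$ in $\cA$, every point of $\supp P_a$ is a limit of points of $\supp P_{a_n}$. In particular $\delta(a_n,a)\to0$.

The first lemma shows that, locally, the spaces $L_a$ are ordered by one real parameter.

\begin{lemma}\label{lem:chart}
Every $a_0\in\cA$ has an open neighbourhood $S$ in $\cA$ with the following properties. In suitable orthonormal coordinates $y=(z,h,f)\in\bR^3\times\bR\times\bR$,
\[
L_a=\{(z,\ell_a(z),k_a(z)):z\in\bR^3\},\qquad a\in S,
\]
where $\ell_a,k_a$ are linear forms of norm at most $1$. There are a bounded Borel function $s:S\to\bR$, an open set $Z\subseteq\bR^3$ and a constant $C\ge1$ such that for all $a,a'\in S$:
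\begin{enumerate}[\rm(i)]
\item $\|\ell_a-\ell_{a'}\|$ and $\delta(a,a')$ are at most $C|s(a)-s(a')|$;
\item if $s(a)\le s(a')$ and $\dist(z,Z)\le1/C$, then $\ell_{a'}(z)-\ell_a(z)\ge(s(a')-s(a))/C$;
\item $\dist(a',L_a^\perp)\le C\|a-a'\|\,\delta(a,a')$;
\item if $y_1,y_2$ are independent with law $P_a$, then $z_1+z_2\in Z$ with probability at least $49/50$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the coordinates so that $L_{a_0}=\{h=f=0\}$ and $\an{a_0,y}=f$. For $a$ near $a_0$, the space $L_a$ is a graph as stated, and the last coordinate $a_5$ of $a$ is at least $1/2$. Since $a\perp L_a$,
\begin{equation}\label{eq:a}
\an{a,(z,h,f)}=a_5\big(f-k_a(z)-p_a(h-\ell_a(z))\big),\qquad p_a:=-a_4/a_5.
\end{equation}

Let $D_a\subseteq\bR^3$ be the interior of the convex cone generated by the $z$--parts of the points of $\supp P_a$. Let $y_1,y_2$ be independent with law $P_{a_0}$. If $z_1+z_2\notin D_{a_0}$, then a supporting plane of the cone contains both $z_1$ and $z_2$. So either these vectors are collinear, or they lie in one of the countably many supporting planes which meet the cone in a two-dimensional set. Both events are null. Hence there is a bounded open set $Z$, with closure in $D_{a_0}$, which contains $z_1+z_2$ with probability greater than $49/50$. By weak convergence, (iv) holds near $a_0$.

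Choose $\rho>0$ such that $Z':=\{\dist(\cdot,Z)\le2\rho\}\subseteq D_{a_0}$. The compact set $Z'$ lies in the interior of a cone generated by finitely many of the generators, and this is stable under small perturbations of them. So $Z'\subseteq D_a$ for $a$ near $a_0$. Let $S$ be an open neighbourhood on which all of the above holds.

Let $a,a'\in S$, and write $\Delta\ell:=\ell_{a'}-\ell_a$ and $\Delta k:=k_{a'}-k_a$. For $z\in Z'$, the points of $L_a$ and $L_{a'}$ above $z$ lie in the convex cone generated by $\supp P_2$. Both $a$ and $a'$ are non-negative there, and \eqref{eq:a} turns this into
\begin{equation}\label{eq:sandwich}
p_a\,\Delta\ell\le\Delta k\le p_{a'}\,\Delta\ell\qquad\text{on }Z'.
\end{equation}
If $p_a\neq p_{a'}$, it follows that $\Delta\ell$ does not change sign on $Z'$. If $p_a=p_{a'}$, then $\Delta k=p_a\Delta\ell$ everywhere, so $a=a'$ by \eqref{eq:a}, and $\Delta\ell=0$. In both cases $|\Delta\ell(z)|\ge\rho\|\Delta\ell\|$ whenever $\dist(z,Z)\le\rho$, with a sign which does not depend on $z$.

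Fix $z_0\in Z$ and set $s(a):=\ell_a(z_0)$. Then $|s(a')-s(a)|$ is comparable to $\|\Delta\ell\|$, and (ii) follows. The norm of a linear form is comparable to the maximum of its modulus on $Z'$. So \eqref{eq:sandwich} gives
\[
\|\Delta k\|\le C'\|\Delta\ell\|,\qquad\|p_{a'}\Delta\ell-\Delta k\|\le C'|p_{a'}-p_a|\,\|\Delta\ell\|,
\]
with $C'$ independent of $a,a'$. For graphs of bounded slope, $\delta(a,a')$ is comparable to $\|\Delta\ell\|+\|\Delta k\|$, and hence here to $\|\Delta\ell\|$. This proves (i). Finally, $\an{a',y}=a_5'(p_{a'}\Delta\ell-\Delta k)(z)$ for $y\in L_a$, and $p_a$ is a Lipschitz function of $a$ on $\{a_5\ge1/2\}$. This proves (iii).
\end{proof}

The next lemma uses that the space has dimension five, so that $\dim L_a^\perp=2$.

\begin{lemma}\label{lem:tangent}
For $P$--a.e.\ $(a,y)$ we have $L_a^\perp\subseteq M_y$, and equivalently $M_y^\perp\subseteq L_a$.
\end{lemma}

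\begin{proof}
For a.e.\ $y$, the law $P^y$ is atomless and concentrated on $\cA\cap M_y$. This set has only countably many isolated points in the topology of $\cA$. So $P^y$--a.e.\ $a$ is the limit in $\cA$ of points $a_n\ne a$ of $\cA\cap M_y$. Let $w$ be a limit point of $(a_n-a)/\|a_n-a\|$. It is a unit vector of $M_y$ orthogonal to $a$. Since $a\in L_a^\perp$ and $\delta(a,a_n)\to0$, Lemma \ref{lem:chart}(iii) gives $w\in L_a^\perp$. Thus $L_a^\perp=\spn\{a,w\}\subseteq M_y$.
\end{proof}

By the Lindel\"of property there are finitely many disjoint Borel sets, of total $P_1$--measure at least $9/10$, each contained in a neighbourhood as in Lemma \ref{lem:chart}. We call them \emph{charts}. We choose dual charts in the same way, and fix one integer $C$ which works for all charts and dual charts.

For $r>0$, cut each chart $S$ into the \emph{cells} $\{a\in S:jr/C\le s(a)<(j+1)r/C\}$, $j\in\mathbb Z$, and discard the null ones. Within a cell we have $\delta\le r$. A cell $I$ has \emph{level} $k$ if $2^{-k-1}<P_1(I)\le2^{-k}$. If $n_k$ is the number of cells of level $k$, then
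\begin{equation}\label{eq:levels}
\sum_{k\ge0}n_k2^{-k}\le2.
\end{equation}
The next lemma rests on the Erd\H os--Szekeres decomposition of a sequence into monotone subsequences. Alberti, Cs\"ornyei and Preiss \cite{ACP} use that decomposition in a similar way to cover planar null sets.

\begin{lemma}\label{lem:colour}
There is a constant $\Lambda$ such that, for every $r>0$, one can colour the pairs $(a,y)$ of a Borel set $G$ with $P(G)\ge7/10$ so that the following hold.
\begin{enumerate}[\rm(a)]
\item For each $(a,y)\in G$ the point $a$ lies in a cell, and the colour determines the chart and the level of that cell. At most $\Lambda\sqrt{n_k}$ colours belong to level $k$.
\item If $(a,y),(a',y')\in G$ have the same colour and $a,a'$ lie in different cells, then $\delta(a,a')+r\le\Lambda\dist(y',L_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cZ$ be a finite $1/(8C^2)$--net in the closed unit ball of $\bR^3$, and let $\tau:=10\,\#\cZ$. In the coordinates of a given chart, let $\zeta(y)\in\cZ$ be a Borel choice of a point within $1/(8C^2)$ of the $z$--part of $y$.

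Fix a chart and a level. List their cells, say $n$ of them, in increasing order of $s$, and choose a point $a_i$ in the $i$-th. For $\zeta\in\cZ$ consider the sequence
\[
F_\zeta(i):=\ell_{a_i}(\zeta)-\frac{s(a_i)}{2C},\qquad i=1,\dots,n.
\]
Remove from it strictly decreasing subsequences of length greater than $\tau\sqrt n$, for as long as this is possible. At most $\sqrt n/\tau$ subsequences are removed, and we call their cells \emph{$\zeta$--heavy}. Label each remaining term by the length of the longest strictly decreasing subsequence of remaining terms which ends at it. There are at most $\tau\sqrt n$ labels, and $F_\zeta$ is non-decreasing along the terms with a given label.

Suppose that $\dist(\zeta_1+\zeta_2,Z)\le1/C$. Then $F_{\zeta_1}+F_{\zeta_2}$ is non-decreasing by Lemma \ref{lem:chart}(ii). So a subsequence removed for $\zeta_1$ and one removed for $\zeta_2$ share at most one index, and at most $n/\tau^2$ cells are heavy for both. Sum this over all such pairs, charts and levels. By \eqref{eq:levels}, the cells which are heavy for both members of some such pair have total mass at most $2(\#\cZ)^2/\tau^2=1/50$.

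For $a$ in a cell, let $w(a)$ be the $P_a$--probability that this cell is $\zeta(y)$--heavy, and let $w:=0$ outside the cells. If $z_1+z_2\in Z$, then $\zeta(y_1)+\zeta(y_2)$ is within $1/C$ of $Z$. So Lemma \ref{lem:chart}(iv) gives $\int w^2\,dP_1\le\frac1{50}+\frac1{50}$, and hence $\int w\,dP_1\le\frac15$.

Let $G$ consist of the pairs $(a,y)$ such that $y\in L_a$ and $a$ lies in a cell which is not $\zeta(y)$--heavy. Then $P(G)\ge\frac9{10}-\frac15=\frac7{10}$. The colour of $(a,y)$ records the chart, the level, the point $\zeta(y)$, the label of the cell for $F_{\zeta(y)}$, and the index $j$ of the cell modulo $24C^2+1$. This gives (a), with $\Lambda$ independent of $r$.

Take two pairs as in (b), and put $\zeta:=\zeta(y')$ and $\Delta:=|s(a)-s(a')|$. The indices of the two cells differ by at least $24C^2+1$, so $\Delta\ge24Cr$. Let $b,b'$ be the points chosen in the two cells. As the labels agree,
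\[
|\ell_b(\zeta)-\ell_{b'}(\zeta)|\ge\frac{|s(b)-s(b')|}{2C}\ge\frac{\Delta}{2C}-r.
\]
By Lemma \ref{lem:chart}(i), we have $\|\ell_a-\ell_b\|\le r$, $\|\ell_{a'}-\ell_{b'}\|\le r$ and $\|\ell_a-\ell_{a'}\|\le C\Delta$. So the $z$--part $z'$ of $y'$ satisfies
\[
|\ell_{a'}(z')-\ell_a(z')|\ge\frac\Delta{2C}-3r-\frac{\Delta}{8C}\ge\frac\Delta{4C}.
\]
The linear form $h-\ell_a(z)$ vanishes on $L_a$, has norm at most $2$, and takes the value $\ell_{a'}(z')-\ell_a(z')$ at $y'\in L_{a'}$. Hence $\dist(y',L_a)\ge\Delta/(8C)$. Since $\delta(a,a')+r\le2C\Delta$, (b) holds for any $\Lambda\ge16C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inc}]
We show that a fixed share of $P$ lies on few products of cells, and then that each product has too little mass for this to be possible.

Apply Lemma \ref{lem:colour} and its dual, with the same $r$ and $\Lambda$. Let $H$ be the set of pairs in $G\cap G^*$ which satisfy Lemma \ref{lem:tangent}, so that $P(H)\ge2/5$. Partition $\bS\times\bS$ into $Q$ Borel pieces of diameter at most $1/(4C\Lambda)$, with $Q$ independent of $r$.

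Let $(a,y),(a',y')\in H$ lie in the same piece and have the same colour and the same dual colour. Put $d:=\dist(y',L_a)$ and $d^*:=\dist(a',M_y)$. Lemma \ref{lem:tangent}, together with Lemma \ref{lem:chart}(iii) and its dual, gives
\[
d\le\dist(y',M_y^\perp)\le\frac{\delta^*(y,y')}{4\Lambda},\qquad d^*\le\dist(a',L_a^\perp)\le\frac{\delta(a,a')}{4\Lambda}.
\]
Whether or not the cells coincide, we have $\delta(a,a')\le r+\Lambda d$ and $\delta^*(y,y')\le r+\Lambda d^*$. Adding up, $4\Lambda(d+d^*)\le2r+\Lambda(d+d^*)$, and so $\Lambda(d+d^*)<r$. By Lemma \ref{lem:colour}(b), $a$ and $a'$ lie in the same cell, and $y$ and $y'$ lie in the same dual cell. Consequently $H$ meets at most
\begin{equation}\label{eq:count}
Q\Lambda^2\sqrt{n_kn^*_l}
\end{equation}
of the products $I\times I^*$ of a cell of level $k$ and a dual cell of level $l$.

Next put
\[
\eps_r:=\sum_{I,I^*}P(I\times I^*)^2\Big(\frac1{P_1(I)}+\frac1{P_2(I^*)}\Big).
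\]
We claim that $\eps_r\to0$ as $r\to0$. By Jensen's inequality, $P(I\times I^*)^2/P_1(I)\le\int_IP_a(I^*)^2\,P_1(da)$. So the first half of $\eps_r$ is at most the probability that $\delta^*(y_1,y_2)\le r$, where $a\sim P_1$ and $y_1,y_2$ are drawn independently from $P_a$. As $r\to0$, this tends to the probability that $M_{y_1}=M_{y_2}$. On that event $y_2$ lies in the two-dimensional space $M_{y_1}^\perp$, so the event is null by hypothesis (b). The second half is dual to the first, and the claim follows.

By Markov's inequality, the products with $P(I\times I^*)>5\eps_r\min(P_1(I),P_2(I^*))$ have total mass at most $1/5$. The others therefore cover a part of $H$ of mass at least $1/5$. By \eqref{eq:count},
\begin{align*}
\frac15&\le5\eps_rQ\Lambda^2\sum_{k,l}\sqrt{n_kn_l^*}\;2^{-\max(k,l)}\\
&=5\eps_rQ\Lambda^2\sum_{k,l}\sqrt{n_k2^{-k}}\sqrt{n^*_l2^{-l}}\;2^{-|k-l|/2}\le60\,\eps_rQ\Lambda^2.
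\end{align*}
In the last step we used the Cauchy--Schwarz inequality for each value of $k-l$, together with \eqref{eq:levels} and $\sum_{j\in\mathbb Z}2^{-|j|/2}<6$. Letting $r\to0$ gives a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:three}}
To apply Theorem \ref{thm:inc} we need a single convex function which is affine on the components, whereas Lemma \ref{lem:sep} provides a sequence. We therefore rescale that sequence and pass to a limit. Suppose that $\sigma\ne0$.

\smallskip\noindent\emph{Step 1: a common transversal.}
Every two-dimensional convex set in $\bR^3$ is crossed transversally, at a point of its relative interior, by a line through two rational points. After restricting $\sigma$, we may therefore assume that its first marginal is concentrated on a Borel family $\cF$ of sets $K$ which have representatives in $X_*$ and are all crossed in this way by one line $\cL$. We identify $\cL$ with $\bR$ and write $s(K)\in\ri K$ for the crossing point. The map $s$ is injective on $\cF$. In particular,
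\begin{equation}\label{eq:plane}
\text{each plane contains at most one member of $\cF$.}
\end{equation}
Since $\sigma^y$ is atomless, there are rationals $\alpha<\beta$ such that the set
\[
Y_1:=\big\{y:\sigma^y\text{ charges each of }\{s<\alpha\},\ \{\alpha<s<\beta\},\ \{s>\beta\}\big\}
\]
is charged by the second marginal of $\sigma$. Fix $K_0\in\cF$ with $\alpha<s(K_0)<\beta$.

\smallskip\noindent\emph{Step 2: the limit function.}
Write $g^n_K=\phi^n-a^n_K$ for the functions of Lemma \ref{lem:sep} at the representative of $K$. For large $n$,
\[
\lambda_n:=\max\big(g^n_{K_0}(\alpha),g^n_{K_0}(\beta)\big)\ge d_{K_0}(\alpha)>0.
\]
Put $\psi_n:=g^n_{K_0}/\lambda_n\ge0$ and $b^n_K:=(a^n_K-a^n_{K_0})/\lambda_n$. For every $K\in\cF$,
\begin{equation}\label{eq:bn}
b^n_K\le\psi_n\ \text{ on }\bR^3,\qquad\psi_n-b^n_K\to0\ \text{ on }\ri K.
\end{equation}
Passing to a subsequence, $\psi_n$ epi-converges to a lower semicontinuous convex function $\psi:\bR^3\to[0,\infty]$. This implies that $\psi\le\liminf\psi_n$, and that each $y$ is the limit of points $y_n$ with $\psi_n(y_n)\to\psi(y)$. It also implies that $\psi_n\to\psi$ locally uniformly on the interior of $D:=\{\psi<\infty\}$. For these facts see \cite[7.2, 7.6 and 7.17]{RW}.

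We have $\psi=0$ on $\ri K_0$ and $\psi\le1$ on $[\alpha,\beta]$. So the open interval $T:=\cL\cap\operatorname{int}D$ contains $(\alpha,\beta)$, and $\cL\cap D\subseteq\overline T$.

Suppose that a subsequence of $(b^n_K)_n$ converges to an affine function $b$. By \eqref{eq:bn}, $b\le\psi$ everywhere, with equality on $\ri K$. By lower semicontinuity equality holds on all of $K$. In particular $K\subseteq D$.

If $s(K)\in T$, then $\psi_n$ is bounded near $s(K)$ for large $n$, so $(b^n_K)_n$ is bounded by \eqref{eq:bn}. Hence $\psi$ is finite and affine on $K$. Let $b_K$ be the affine function of least slope which supports $\psi$ at $s(K)$; it is a Borel function of $K$. As $s(K)\in\ri K$,
\begin{equation}\label{eq:contact}
b_K\le\psi\ \text{ on }\bR^3,\qquad b_K=\psi\ \text{ on }K,\qquad\text{whenever }s(K)\in T.
\end{equation}

\smallskip\noindent\emph{Step 3: components crossing $\cL$ outside $T$.}
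Let $s(K)\notin\overline T$. Then $K\not\subseteq D$, so $\|b^n_K\|\to\infty$ in any norm on affine functions. Let $e\neq0$ be a limit point of $b^n_K/\|b^n_K\|$. By \eqref{eq:bn} and epi-convergence, $e\le0$ on $D$ and $e\ge0$ on $K$. So $K\cap D$ lies in the plane $\{e=0\}$. Either $K\cap D$ lies in a line, or $\aff K$ is a supporting plane of $D$ which meets $D$ in a two-dimensional set. By \eqref{eq:plane}, the second case occurs for only countably many $K$. Also, at most two $K$ have $s(K)\in\overline T\setminus T$. The first marginal of $\sigma$ is atomless and $\sigma_K$ charges no line, so
\[
\sigma\big(s(K)\notin T,\ y\in D\big)=0.
\]
Almost every $y\in Y_1$ belongs to some $K$ with $s(K)\in(\alpha,\beta)$, and hence to $D$. Therefore
\begin{equation}\label{eq:inT}
\sigma^y(s\in T)=1\quad\text{for a.e.\ }y\in Y_1.
\end{equation}
By the definition of $Y_1$ this forces $[\alpha,\beta]\subseteq T$. So $\psi_n\to\psi$ at $\alpha$ and at $\beta$, and $\max(\psi(\alpha),\psi(\beta))=1$. Since $\psi\ge0$ and $\psi(s(K_0))=0$, we conclude that
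\begin{equation}\label{eq:notaffine}
\psi\text{ is not affine on }[\alpha,\beta].
\end{equation}

\smallskip\noindent\emph{Step 4: components crossing $\cL$ inside $T$.}
Let $\cB$ be the set of affine functions $b\le\psi$ whose contact set $\{\psi=b\}$ has interior points. It is countable. Contact sets are convex, so by \eqref{eq:plane} an affine minorant which agrees with $\psi$ on two members of $\cF$ belongs to $\cB$. We claim that
\begin{equation}\label{eq:inB}
\sigma\big(s(K)\in T,\ b_K\notin\cB\big)=0.
\end{equation}
Otherwise, restrict $\sigma$ to this event and normalise it. On this event $K\mapsto b_K$ is injective. Moreover no three of its values are collinear. Indeed, if $b_K$ were a strict convex combination of $b_{K'}$ and $b_{K''}$, then $b_{K'}$ would agree with $\psi$ on both $K$ and $K'$. Let $P$ be the joint law of the two vectors
\[
\big(-\nabla b_K,\ 1,\ -b_K(0)\big)\quad\text{and}\quad\big(y,\ \psi(y),\ 1\big)
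\]
of $\bR^5$, each divided by its norm. Their inner product is a positive multiple of $\psi(y)-b_K(y)$, so \eqref{eq:contact} gives property (a) of Theorem \ref{thm:inc}. The two unit vectors are injective Borel functions of $K$ and of $y$ respectively, so the conditional laws of $P$ are the images of those of the restricted measure. The first vector lies in a given two-dimensional subspace for at most two $K$, and the second only for $y$ in a line. So property (b) holds as well. This contradicts Theorem \ref{thm:inc}, and \eqref{eq:inB} follows.

For distinct $b,b'\in\cB$, the set $\{b=b'\}$ is empty or a plane. It contains at most one member of $\cF$ and meets each of the others within a line. So it is null for the second marginal of $\sigma$. Hence, for a.e.\ $y$, at most one $b\in\cB$ satisfies $b(y)=\psi(y)$. Together with \eqref{eq:contact}, \eqref{eq:inT} and \eqref{eq:inB}, this shows that $b_K$ is $\sigma^y$--a.s.\ constant for a.e.\ $y\in Y_1$. So $b_K=b_{K'}$ for some $K,K'$ with $s(K)<\alpha<\beta<s(K')$. Then $\psi$ is affine on $[s(K),s(K')]$, contrary to \eqref{eq:notaffine}.\qed

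\subsection{Proof of Lemma \ref{lem:dom}}
We use a perfect set argument of the kind familiar from the study of orthogonal families of measures, see \cite{BM}. It is enough to show that $\Sigma$ is separable in total variation, for then $m:=\sum_i2^{-i}\sigma_i$ works for any dense sequence $(\sigma_i)$. Suppose that it is not. Then there are $\eps>0$ and an uncountable set $\Sigma_0\subseteq\Sigma$ whose members are at mutual distance greater than $\eps$.

Give $E$ a finer Polish topology with the same Borel sets \cite[13.1]{Kec}, and give the finite measures on $E$ the corresponding weak topology. Then $\Sigma$ is closed, hence Polish, and $\{(\sigma,\sigma'):\|\sigma-\sigma'\|>\eps\}$ is open. After deleting countably many points, $\Sigma_0$ has no isolated points. So every open subset of $\Sigma$ which meets $\Sigma_0$ contains two arbitrarily small closed balls, centred in $\Sigma_0$, such that $\|\sigma-\sigma'\|>\eps$ for all $\sigma$ in one and $\sigma'$ in the other. Iterating, we obtain a continuous map $t\mapsto\rho_t$ from $\{0,1\}^{\bN}$ to $\Sigma$ with $\|\rho_t-\rho_{t'}\|>\eps$ for $t\neq t'$.

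Let $\sigma:=\int\rho_t\,\lambda(dt)\in\Sigma$, where $\lambda$ is the fair coin-tossing measure. Write $\sigma=\eta(dK)\,\kappa_K(dy)=\nu(dy)\,\kappa^y(dK)$ with Borel sub-probability kernels, and consider the Borel set
\[
E_0:=\big\{(K,y)\in E:\kappa_K(\{y\})>0\ \text{ or }\ \kappa^y(\{K\})>0\big\}.
\]
The restriction of $\sigma$ to $E\setminus E_0$ is doubly diffuse and belongs to $\Sigma$, so it vanishes. Thus $\rho_t$ is concentrated on $E_0$ for $\lambda$--a.e.\ $t$. By the definition of $E_0$, a $\sigma$--null Borel subset of $E_0$ lies in $(\cN_\eta\times\RN)\cup(\CC\times\cN_\nu)$ for some $\eta$--null $\cN_\eta$ and $\nu$--null $\cN_\nu$. It is therefore null for every member of $\Sigma$. It follows that $\rho_t\ll\sigma$ for uncountably many $t$. This contradicts the separability of $L^1(\sigma)$.\qed

\end{document}
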